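\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Mlt}{Mlt}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Aut}{Aut}

\newcommand{\inv}{^{-1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ld}{\backslash}

\title{An elementary proof of the solvability of commutative automorphic loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Grishkov, Kinyon and Nagy that finite commutative automorphic loops are solvable. It needs neither the classification of finite simple groups, nor the Feit--Thompson theorem, nor Lie algebras. We show that such a loop, if nontrivial, has an element $x\neq 1$ whose translation is an Engel element of the multiplication group, and we apply Baer's theorem. The solvability of automorphic $2$-loops follows in a few lines.
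\end{abstract}

\maketitle

\section{Introduction}

A \emph{loop} is a set $Q$ with a multiplication and a neutral element $1$ such that all the translations $R_a: x\mapsto xa$ and $L_a: x\mapsto ax$ are permutations of $Q$. We write maps on the right and put $a\ld b = bL_a\inv$. The translations generate the \emph{multiplication group} $\Mlt(Q)$, in which the stabilizer of $1$ is the \emph{inner mapping group} $\Inn(Q)$. A subloop is \emph{normal} if and only if it is invariant under $\Inn(Q)$. A nontrivial loop is \emph{simple} if its only normal subloops are $1$ and $Q$, and this happens exactly when $\Mlt(Q)$ is primitive on $Q$ \cite{Albert}. A loop is \emph{solvable} if it has a subnormal series whose factors are abelian groups. For these notions see \cite{Bruck}.

Bruck and Paige \cite{BP} began the study of \emph{automorphic} loops, those in which $\Inn(Q)\leq\Aut(Q)$. The class is closed under passage to subloops and factor loops, and it contains all groups and all commutative Moufang loops. Our purpose is to give a simpler proof of the following result of Grishkov, Kinyon and Nagy \cite{GKN}.

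\begin{theorem}
\label{thm:main}
A finite commutative automorphic loop is solvable.
\end{theorem}

We also recover the second theorem of their paper.

\begin{theorem}
\label{thm:2loop}
An automorphic loop whose order is a power of $2$ is solvable.
\end{theorem}

The proof in \cite{GKN}, which is the only earlier one we know, has three stages. The first is a reduction to simple loops of exponent $2$ by the structure theory of Jedli\v{c}ka, Kinyon and Vojt\v{e}chovsk\'{y} \cite{JKV}. This theory rests on long equational arguments and, through Glauberman \cite{Glauberman}, on the Feit--Thompson theorem. The second stage shows that the multiplication group is affine, using a consequence \cite{Guralnick} of the classification of finite simple groups. The third constructs a simple Lie algebra and excludes it by the sandwich theorem of Zel'manov and Kostrikin \cite{ZK}.

The proof below replaces all three stages and makes no distinction between odd and even order. Beyond the generalities recalled above, it quotes one textbook result. Write $[g,t]=g\inv t\inv gt$. An element $t$ of a group $G$ is a \emph{left Engel element} if, for each $g\in G$, the iterated commutator $[g,t,\ldots,t]$ is trivial once it is long enough.

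\begin{proposition}[Baer \cite{Baer}; see \cite{Robinson}, 12.3.7]
\label{prp:Baer}
Every left Engel element of a finite group $G$ lies in the Fitting subgroup $F(G)$, the largest nilpotent normal subgroup of $G$.
\end{proposition}

Call an element $x$ of a commutative loop \emph{alternative} if $(yx)x=y(xx)$ for all $y$. In \S2 we show that a nontrivial commutative automorphic loop has an alternative element $x\neq 1$. In \S3 we show that a nontrivial finite one with three generators has a nontrivial middle nucleus. Since $R_x$ and any conjugate of it involve only three elements of the loop, this is enough to prove, in \S4, that $R_x$ is a left Engel element. Theorem \ref{thm:main} follows at once, and Theorem \ref{thm:2loop} is deduced in \S5.

Several ingredients have earlier sources. The method of viewing an associativity condition as the fixed subloop of an inner mapping is due to Bruck and Paige \cite{BP}, and Lemma \ref{lem:rewrite} is a form of an identity in (\cite{JKV}, Lemma 2.7). The argument of \S3 takes the place of two classical facts: commutative diassociative automorphic loops are Moufang \cite{Osborn}, and commutative Moufang loops with three generators are nilpotent \cite{Bruck}. The Baer--Suzuki theorem, a close relative of Proposition \ref{prp:Baer}, is used in \cite{GKN} for a different purpose, namely to show that a finite automorphic loop whose elements have $2$-power order has $2$-power order itself.

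\section{Associating triples and alternative elements}

\emph{In \S\S2--4, $Q$ is a commutative automorphic loop.} We write $x\inv=x\ld 1$. The fixed points of an automorphism $\varphi$ form a subloop, and
\begin{equation}
\label{eqn:conj}
\varphi\inv R_x\varphi=R_{x\varphi}\,.
\end{equation}
In particular, $\varphi$ commutes with $R_x$ if and only if it fixes $x$. We use these facts constantly, mostly for the inner mappings
\[
R_{x,y}=R_xR_yR_{xy}\inv\,,\qquad K_{x,y}=R_xR_yR_x\inv R_y\inv\,,\qquad A_x=R_{x\inv}R_x=R_{x\inv,x}\,.
\]

Say that the triple $(x,w,y)$ \emph{associates} if $(xw)y=x(wy)$. By commutativity, this condition is symmetric in $x$ and $y$, and it holds when $x=y$. It is equivalent to each of
\[
xR_{w,y}=x\,,\qquad wK_{x,y}=w\,,\qquad yR_{w,x}=y\,.
\]
Hence $R_{w,x}$ always fixes $x$, and so does $A_x$. Moreover, \emph{if two entries of a triple are given, then the values of the third for which the triple associates form a subloop.} Therefore
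\[
M(w)=\{y\mid R_wR_y=R_{wy}\}=\{y\mid (x,w,y)\text{ associates for all }x\}
\]
is a subloop, and $M(w\varphi)=M(w)\varphi$ for $\varphi\in\Aut(Q)$.

The \emph{middle nucleus} $N_\mu(Q)=\{w\mid M(w)=Q\}$ is the set of common fixed points of all the $K_{x,y}$. It is an associative subloop invariant under $\Aut(Q)$, so it is normal and is an abelian group. If $X$ generates $Q$, then the subloop property, applied to each outer entry in turn, gives
\begin{equation}
\label{eqn:gen}
w\in N_\mu(Q)\quad\Longleftrightarrow\quad (x,w,y)\text{ associates for all distinct }x,y\in X\,.
\end{equation}

An element $x$ is alternative if and only if $x\in M(x)$, or equivalently $x\inv\in M(x)$. Thus
\begin{equation}
\label{eqn:alt}
x\text{ is alternative}\quad\Longleftrightarrow\quad R_{x\inv}=R_x\inv\quad\Longleftrightarrow\quad A_x=\id\,.
\end{equation}
If $x$ is alternative, then $(x,x,y)$ associates for all $y$, so $x$ is fixed by $R_{x,y}$, by $K_{x,y}$ and by $K_{y,x}=K_{x,y}\inv$.

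\begin{lemma}
\label{lem:rewrite}
Let $a,c\in Q$ and $b=a\inv c$. Then $cR_{a,b}=cA_a$ and $R_c\inv R_a=R_{a,b}R_b\inv$.
\end{lemma}

\begin{proof}
The automorphism $\psi=R_{a,b}$ fixes $b$ and sends $a\inv$ to $(ab)\ld b$. Applying it to $a\inv c=b$, we get $((ab)\ld b)(c\psi)=b$. Hence $c\psi=ab=cA_a$. Now \eqref{eqn:conj} gives $R_c\psi=\psi R_{ab}=R_aR_b$.
\end{proof}

The next result shows that the failure of one element to be alternative produces another element which is alternative.

\begin{proposition}
\label{prp:key}
Let $x,y\in Q$ and $w=y\ld(yA_x)$. Then $x,y\in M(w)$.
\end{proposition}

\begin{proof}
If an automorphism $\varphi$ commutes with $R_u\inv R_v$, then $R_{u\varphi}\inv R_{v\varphi}=R_u\inv R_v$, that is,
\begin{equation}
\label{eqn:move}
R_{u\varphi}R_u\inv=R_{v\varphi}R_v\inv\,.
\end{equation}
We use this to find two more expressions for $g=R_{yA_x}R_y\inv$.

First let $b=x\inv y$ and $\psi=R_{x,b}$. By Lemma \ref{lem:rewrite}, $y\psi=yA_x$ and $R_y\inv R_x=\psi R_b\inv$. The last map commutes with $\psi$, because $\psi$ fixes $b$. So $g=R_{x\psi}R_x\inv$ by \eqref{eqn:move}.

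Next let $z=y\inv\ld x$. Lemma \ref{lem:rewrite} with $(a,c)=(y,z)$ gives $R_z\inv R_y=R_{y,x}R_x\inv$. This map commutes with $A_x$, because $A_x$ fixes $x$ and $R_{y,x}$ fixes both $x$ and $x\inv$. So $g=R_{zA_x}R_z\inv$ by \eqref{eqn:move}.

Thus $gR_u$ is a translation for each $u\in\{x,y,z\}$. Since $1g=w$, evaluation at $1$ yields
\begin{equation}
\label{eqn:three}
gR_u=R_{wu}\qquad\text{for }u\in\{x,y,z\}\,.
\end{equation}
It remains to show that $g=R_w$. Let $v\in Q$. By \eqref{eqn:three}, $(vg)u=v(wu)$ for $u\in\{x,y,z\}$, which says that $\gamma=R_wR_vR_{vg}\inv$ fixes $x$, $y$ and $z$. Then $R_z\gamma R_z\inv$ is an inner mapping which fixes $z\ld x=y\inv$ and $z\ld y$. Its fixed subloop therefore contains $y$, then $z=(z\ld y)\ld y$, and then $z\inv$. Hence $\gamma$ fixes $z\inv z=1$, that is, $vg=vw$.
\end{proof}

\begin{corollary}
\label{cor:alt}
\begin{enumerate}
\item[(i)] If $Q\neq 1$, then $Q$ has an alternative element other than $1$.
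\item[(ii)] If $Q=\langle x,y,z\rangle$, then $y\ld(yA_x)\in N_\mu(Q)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Take $x\neq 1$. If $x$ is not alternative, then $w=y\ld(yA_x)\neq 1$ for some $y$ by \eqref{eqn:alt}. Since $w\in\langle x,y\rangle\leq M(w)$, the element $w$ is alternative.

(ii) Any two distinct elements of $\{x,y,z\}$ include $x$ or $y$, so \eqref{eqn:gen} applies.
\end{proof}

\section{Loops with three generators}

A \emph{generating triple} is a triple $(x,y,z)$ of elements, not necessarily distinct, with $Q=\langle x,y,z\rangle$.

\begin{lemma}
\label{lem:triple}
Suppose that $Q$ is finite and that every member of every generating triple is alternative. Then $K_{x,z}$ fixes $xK_{y,z}$ for every generating triple $(x,y,z)$.
\end{lemma}

\begin{proof}
For $p,q,r\in Q$, put
\[
\Sigma(p,q,r)=\{a\in Q\mid ((ap)q)r=a\text{ and }\langle a,p,q,r\rangle=Q\}\,.
\]
Suppose that $\Sigma=\Sigma(p,q,r)$ is nonempty, and let $a\in\Sigma$. Each of $p,q,r$ lies in the subloop generated by $a$ and the other two, so $a,p,q,r$ are all alternative. By \eqref{eqn:alt} for $r$, for any $b\in Q$ we have
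\begin{equation}
\label{eqn:sigma}
((bp)q)r=b\quad\Longleftrightarrow\quad pR_bR_qR_b\inv=r\inv\,.
\end{equation}
Now $R_{aq}=R_{a,q}\inv R_aR_q$, and $R_{a,q}$ fixes $a$ and $q$, so it commutes with $R_a$ and $R_q$. It follows that $R_{aq}R_qR_{aq}\inv=R_aR_qR_a\inv$, and so $aq\in\Sigma$ by \eqref{eqn:sigma}. By finiteness, $\Sigma R_q=\Sigma$.

The same argument applies to $\Sigma(q,r,p)=\Sigma R_p$ and to $\Sigma(r,p,q)=\Sigma R_r\inv$. These sets are therefore invariant under $R_r$ and $R_p$, respectively. The map $K=K_{p,r}$ fixes $p$ and $r$, so it commutes with $R_p$ and $R_r$. Hence the setwise stabilizer of $\Sigma$ in $\Mlt(Q)$ contains
\[
R_q\,,\qquad R_pR_rR_p\inv=KR_r\,,\qquad R_r\inv R_pR_r=KR_p\,.
\]
The commutator of the last two elements is $K^{\pm 1}$. So the stabilizer contains $R_p$, and hence also $\varphi=K_{p,q}$. Since $\varphi$ is an automorphism fixing $p$ and $q$, and since $a\varphi\in\Sigma$, we have
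\[
((a\varphi\cdot p)q)(r\varphi)=a\varphi=((a\varphi\cdot p)q)r\,.
\]
Thus $K_{p,q}$ fixes $r$.

Given a generating triple $(x,y,z)$, define $r$ by $((yx)z)r=y$. Then $y\in\Sigma(x,z,r)$, so $K_{x,z}$ fixes $r$. It also fixes $z$, and $r\inv=(xK_{y,z})z$ by \eqref{eqn:sigma}. Therefore it fixes $xK_{y,z}$.
\end{proof}

\begin{proposition}
\label{prp:three}
If $Q\neq 1$ is finite and is generated by three elements, then $N_\mu(Q)\neq 1$.
\end{proposition}

\begin{proof}
Suppose that $N_\mu(Q)=1$, and let $(x,y,z)$ be any generating triple. By Corollary \ref{cor:alt}(ii), $A_x$ fixes $y$ and $z$. It also fixes $x$, so $A_x=\id$. Thus the hypothesis of Lemma \ref{lem:triple} holds.

Put $K=K_{y,z}$ and $w=x\ld(xK)$. As $y$ is alternative, $K_{z,y\inv}=R_y\inv KR_y=K$. By Lemma \ref{lem:triple} for the triples $(x,y,z)$ and $(x,z,y\inv)$, both $K_{x,z}$ and $K_{x,y\inv}$ fix $xK$. They also fix $x$, and hence $w$. So $(x,w,u)$ associates for the generators $u=x,y\inv,z$, and consequently
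\begin{equation}
\label{eqn:xM}
x\in M(w)\,.
\end{equation}
We have $(xy)K=(xK)y=(wx)y=(wR_{x,y})(xy)$. So \eqref{eqn:xM}, applied to the generating triple $(xy,y,z)$, gives $xy\in M(wR_{x,y})=M(w)R_{x,y}$. Since $R_{x,y}$ fixes $x$ and $y$, it follows that $xy\in M(w)$. Hence $x,y\in M(w)$, and $w\in N_\mu(Q)=1$ by \eqref{eqn:gen}.

Thus $K_{y,z}$ fixes $x$ as well as $y$ and $z$, and so $K_{y,z}=\id$. By symmetry, $K_{x,y}=K_{x,z}=\id$. But then \eqref{eqn:gen} gives $N_\mu(Q)=Q$, a contradiction.
\end{proof}

\section{Engel elements in the multiplication group}

\begin{proposition}
\label{prp:Engel}
If $Q$ is finite and $x\in Q$ is alternative, then $t=R_x$ is a left Engel element of $\Mlt(Q)$.
\end{proposition}

\begin{proof}
We use induction on $|Q|$, the case $Q=1$ being trivial. Write a given $g\in\Mlt(Q)$ as $g=hR_y$ with $h\in\Inn(Q)$ and $y=1g$. By \eqref{eqn:conj},
\begin{equation}
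\label{eqn:comm}
[g,t]=R_y\inv R_{xh}\inv R_yR_x\,.
\end{equation}
So $[g,t]$ lies in $\Gamma=\langle R_s\mid s\in S\rangle\leq\Mlt(Q)$, where $S=\langle x,xh,y\rangle$.

Suppose that $S\neq Q$. Restriction to $S$ is a homomorphism of $\Gamma$ onto $\Mlt(S)$. Its kernel consists of inner mappings of $Q$ which fix $S$ pointwise, so it is central in $\Gamma$. By induction, some $[g,t,\ldots,t]$ lies in this kernel, and the next commutator with $t$ is trivial.

Suppose that $S=Q$. Then $N=N_\mu(Q)\neq 1$ by Proposition \ref{prp:three}. By induction, some $f=[g,t,\ldots,t]$ acts trivially on $Q/N$. Write $f=kR_n$ with $k\in\Inn(Q)$ and $n=1f\in N$. Then $k$ acts trivially on $Q/N$, so $xk=mx$ with $m\in N$, and $R_{xk}=R_mR_x$. By \eqref{eqn:comm} for $f$, the commutator $[f,t]$ lies in
\[
P=\langle R_x,\ R_u\mid u\in N\rangle\,.
\]
The translations $R_u$, $u\in N$, commute with each other. Each $K_{x,u}$ fixes $N$ pointwise and fixes the alternative element $x$, so it is central in $P$. Hence $P$ is nilpotent of class at most $2$, and $[f,t,t,t]=\id$.
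\end{proof}

We need one standard remark on primitive groups.

\begin{lemma}
\label{lem:primitive}
In a finite primitive permutation group $G$, no nonidentity element of $F(G)$ fixes a point.
\end{lemma}

\begin{proof}
If $F(G)\neq 1$, then its center is a nontrivial normal subgroup of $G$, and so it is transitive. A permutation which centralizes a transitive group and fixes one point fixes every point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Solvability is preserved by extensions, so a counterexample $Q$ of least order is simple, and $G=\Mlt(Q)$ is primitive. By Corollary \ref{cor:alt}(i), $Q$ has an alternative element $x\neq 1$. By Propositions \ref{prp:Engel} and \ref{prp:Baer}, $R_x\in F(G)$. For each $y\in Q$, the commutator $K_{x,y}$ then lies in $F(G)$ and fixes $1$, so it is trivial by Lemma \ref{lem:primitive}. Thus $R_x$ is central in $G$. It follows that every inner mapping fixes $x$, and in particular $x\in N_\mu(Q)$. By simplicity $Q=N_\mu(Q)$, so $Q$ is an abelian group, a contradiction.
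\end{proof}

\section{Automorphic $2$-loops}

We now drop commutativity. As in \cite{GKN}, we reduce Theorem \ref{thm:2loop} to Theorem \ref{thm:main} by showing that the inversion map $J: x\mapsto x\inv$ of a simple loop is trivial. Here Sylow's theorem takes the place of the classification. We use the fact that every automorphic loop has two-sided inverses and satisfies
\begin{equation}
\label{eqn:aaip}
(xy)\inv=y\inv x\inv\,.
\end{equation}
This was proved in \cite{JKNV}, and there is a short proof in (\cite{Vojtechovsky}, Lecture 1).

\begin{proof}[Proof of Theorem \ref{thm:2loop}]
If $S$ is a normal subloop of $Q$, then $|Q|=|S|\,|Q/S|$. So a counterexample $Q$ of least order is again simple. By \eqref{eqn:aaip}, $JR_xJ=L_{x\inv}$, and so $J$ normalizes $\Mlt(Q)$. The group $G=\Mlt(Q)\langle J\rangle$ is primitive on $Q$, and the stabilizer of $1$ in $G$ is $\Inn(Q)\langle J\rangle$. Automorphisms commute with $J$, so this stabilizer lies in $C=C_G(J)$. Hence $|G:C|$ is a power of $2$.

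Let $P$ be a Sylow $2$-subgroup of $G$ containing $J$. Then $G=CP$, so all conjugates of $J$ lie in $P$. They generate a normal $2$-subgroup, and therefore $J\in F(G)$. Since $J$ fixes $1$, Lemma \ref{lem:primitive} gives $J=\id$. Now \eqref{eqn:aaip} says that $Q$ is commutative, and Theorem \ref{thm:main} gives a contradiction.
\end{proof}

\section{Final remarks}

Finiteness plays no part in \S2, and Corollary \ref{cor:alt} has the following consequence. If $Q=\langle x,y\rangle$ is any commutative automorphic loop, then $Q/N_\mu(Q)$ is an abelian group. Indeed, the images of $x$ and $y$ in this factor loop are alternative by Corollary \ref{cor:alt}(ii) and \eqref{eqn:alt}, and so they lie in its middle nucleus by \eqref{eqn:gen}.

Nagy \cite{Nagy} raised the question of associativity modulo the middle nucleus for commutative automorphic loops built from Lie rings of characteristic $2$. For three generators, Proposition \ref{prp:three} is all that the solvability proof requires, and we have not settled the stronger statement.

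\begin{problem}
Is $Q/N_\mu(Q)$ an abelian group for every commutative automorphic loop $Q$ generated by three elements?
\end{problem}

\end{document}
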